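# Posterior contraction under heterogeneous Gaussian noise: a proof by symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the main contraction theorem of Bochkina and Rodrigues for linear inverse problems with heterogeneous, partly correlated Gaussian noise. When the truth is drawn from the prior, it is exchangeable with a posterior draw. This symmetry lets a single second-moment bound control both the bias and the random error at every fixed truth. The posterior mean and covariance are never computed, and correlated and independent coordinates are handled by the same inequality.

## 1. The theorem

Bochkina and Rodrigues [BR] study the inverse problem $Y=K\mu+\epsilon W$. Their main theorem concerns the following sequence formulation [BR, §§5.1–5.3].

**Basis.** The unknown is $\mu=\sum_{i\ge1}\mu_ie_i$, where $(e_i)$ is a Riesz basis of a Hilbert space. In particular, for some $B<\infty$,
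$$
\Big\|\sum_i c_ie_i\Big\|^2\le B\sum_i c_i^2 . \tag{1}
$$

**Data.** We observe $y_i=\kappa_i\mu_i+\epsilon\xi_i$, where $\kappa_i>0$ and $(\xi_i)$ is centred Gaussian with variances $\sigma_i^2$. On a finite set $D$, the vector $\xi_D$ has an invertible covariance matrix $V_D$. The other $\xi_i$ are independent of each other and of $\xi_D$.

**Prior.** The $\mu_i$ are independent $N(0,\lambda_i)$, with $\lambda_i>0$ and $\sum_i\lambda_i<\infty$. The $\lambda_i$ may depend on $\epsilon$. The posterior $\Pi(\cdot\mid y)$ is the product of the posteriors on the block $D$ and on the single coordinates outside $D$.

**Truth.** For given $A>0$ and $a_i\ge1$, the true function $\mu_0$ belongs to
$$
Q=\Big\{\sum_i\theta_ie_i:\ \sum_i a_i^2\theta_i^2\le A^2\Big\}.
$$

Write $K_D=\operatorname{diag}(\kappa_i)_{i\in D}$ and
$$
s_i=\frac{\epsilon^2\sigma_i^2}{\kappa_i^2},\qquad J=\{i:s_i>\lambda_i\},\qquad v=\operatorname{tr}\big(K_D^{-1}V_DK_D^{-1}\big).
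$$
Thus $s_i$ is the noise variance of $y_i/\kappa_i$, and $\sum_{i\in D}s_i=v\epsilon^2$. The set $J$ is called $\Upsilon_\epsilon$ in [BR], and the rate there is
$$
r_\epsilon=\epsilon+\bigg[\sum_{i\notin J}s_i+\sum_{i\in J}\lambda_i+A^2\sup_{i\in J}a_i^{-2}+\sup_{i\notin J}\Big(\frac{s_i}{a_i\lambda_i}\Big)^2\bigg]^{1/2}. \tag{2}
$$
Empty sums and suprema are zero.

**Theorem** ([BR, Theorem 1, §5.4.1], with an explicit constant). *Suppose that $\lambda_i\ge1$ for $i\in D$. Put $C=B\max\{2,\ A^2,\ 2v+A^2v^2\}$. For $0<\epsilon\le1$,*
$$
\sup_{\mu_0\in Q}\ \mathbb E_{\mu_0}\int\|\mu-\mu_0\|^2\,\Pi(d\mu\mid y)\le C r_\epsilon^2. \tag{3}
$$
*Consequently, for every $M=M_\epsilon\to\infty$,*
$$
\Pi\big(\|\mu-\mu_0\|\ge Mr_\epsilon\mid y\big)\longrightarrow0
$$
*in $\mathbb P_{\mu_0}$-probability as $\epsilon\to0$, uniformly over $\mu_0\in Q$.*

The hypothesis $\|K_D^{-1}V_DK_D^{-1}\|<\infty$ of [BR] enters only through $v\le|D|\,\|K_D^{-1}V_DK_D^{-1}\|$. No monotonicity of any sequence is assumed.

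## 2. Previous proofs and what is new

The established method starts from explicit formulas for the posterior mean and covariance. It splits the risk in (3) into squared bias, variance of the posterior mean, and posterior spread. Knapik, van der Vaart and van Zanten [KVZ] used it for polynomial sequences and white noise. Agapiou, Larsson and Stuart [ALS] used it for non-commuting operators.

The most economical version I know is that of Lin, Lu and Mathé [LLM], developed in [AM] and [M]. The explicit formulas show that the variance is at most the spread. The bias and the spread are then estimated separately. Testing arguments [R, GVY] avoid the formulas, but need tests and prior small-ball estimates.

The proof of the theorem above in [BR, Appendix D] follows the explicit method. It computes the three terms for each independent coordinate, compares two of them, and estimates the two remaining series. For the block $D$ it uses a separate matrix lemma about $(K_D^TV_D^{-1}K_D+\epsilon^2\Lambda_D^{-1})^{-1}$, where $\Lambda_D$ is the prior covariance on $D$. A further argument verifies the hypotheses of that lemma.

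The contribution of this note is a proof of the same theorem without those calculations.

- It uses no formula for the posterior mean or covariance. The only matrix inverted is the diagonal prior covariance.
- One estimate, (6) below, replaces the separate treatment of bias, variance and spread.
- One inequality, (4) below, gives all five terms of (2), including the saturation term and the contribution of the correlated block.

The tools are classical. Exchangeability of a prior draw and the resulting posterior draw is the reversibility of the two-component Gibbs sampler [LWK], also known as the Nishimori identity [N]. Identity (7) is the standard covariance identity for exchangeable pairs in Stein's method [S, RR]. I have not seen them combined to prove this contraction theorem. Both are derived below.

## 3. The proof

Write $|\cdot|$ for the Euclidean norm.

**Lemma.** *Observe $x=\theta+\eta$ in $\mathbb R^d$, where $\eta$ is centred Gaussian with variances $s_1,\dots,s_d$ and arbitrary correlations. Use the prior $N(0,\Lambda)$, where $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ and $\lambda_i>0$. Put $t=\sum_i\min(s_i,\lambda_i)$. Then, for every $\theta\in\mathbb R^d$,*
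$$
\mathbb E_\theta\int|u-\theta|^2\,\Pi(du\mid x)\le 2t+t^2\,|\Lambda^{-1}\theta|^2. \tag{4}
$$

*Proof.* Let $U\sim N(0,\Lambda)$ be independent of $\eta$, and put $X=U+\eta$. Project each $U_i$ in $L^2$ onto the span of $X_1,\dots,X_d$, and write the resulting vector as $LX$. The residual $U-LX$ is uncorrelated with $X$, hence independent of it by joint Gaussianity.

A posterior draw given data $x$ is therefore $Lx+Z$, where $Z$ is a copy of the residual, independent of $(U,\eta)$. When the truth is $\theta$, the error of this draw is
$$
\theta-L(\theta+\eta)-Z=T\theta+G,
$$
where the matrix $T=I-L$ and the centred vector $G=-L\eta-Z$ do not depend on $\theta$. So the left side of (4) equals
$$
\mathbb E|G|^2+|T\theta|^2. \tag{5}
$$

To bound $G$ and $T$, take the truth to be $U$. The posterior draw is then $U'=LX+Z$, with error
$$
\Delta=U-U'=TU+G.
$$
Given $X$, the vectors $U$ and $U'$ are independent and identically distributed. Since also $U_i=X_i-\eta_i$,
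$$
\mathbb E\Delta_i^2=2\,\mathbb E\operatorname{Var}(U_i\mid X)=2\,\mathbb E\operatorname{Var}(\eta_i\mid X)\le2\min(\lambda_i,s_i). \tag{6}
$$
As $G$ is centred and independent of $U$, this gives $\mathbb E|G|^2\le\mathbb E|\Delta|^2\le2t$.

Swapping $U$ and $U'$ preserves their joint law and changes the sign of $\Delta$. Hence
$$
\mathbb E[\Delta\Delta^{\mathsf T}]=\mathbb E[\Delta U^{\mathsf T}]-\mathbb E[\Delta (U')^{\mathsf T}]=2\,\mathbb E[\Delta U^{\mathsf T}]=2T\Lambda. \tag{7}
$$
It follows that $\|T\Lambda\|_{\rm op}\le\frac12\mathbb E|\Delta|^2\le t$, so $|T\theta|\le t\,|\Lambda^{-1}\theta|$. Insert the two bounds in (5). ∎

*Proof of the theorem.* Let $\mu_0=\sum_i\theta_ie_i\in Q$ and $t_i=\min(s_i,\lambda_i)$. Apply the lemma to the data $y_i/\kappa_i$, on the block $D$ and on each single coordinate outside $D$. On $D$ we have $t\le v\epsilon^2$, and $|\Lambda^{-1}\theta_D|\le A$ because $\lambda_i,a_i\ge1$. Summing gives
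$$
\mathbb E_{\mu_0}\int\sum_i(\mu_i-\theta_i)^2\,\Pi(d\mu\mid y)
\le 2v\epsilon^2+A^2v^2\epsilon^4+2\sum_{i\notin D}t_i+A^2\sup_{i\notin D}\Big(\frac{t_i}{a_i\lambda_i}\Big)^2. \tag{8}
$$
Now $t_i=\lambda_i$ on $J$ and $t_i=s_i$ off $J$. So the last two terms of (8) total at most $\max(2,A^2)$ times the expression in square brackets in (2). Together with (1), this proves (3).

Two applications of Markov's inequality then give, for every $\delta>0$,
$$
\sup_{\mu_0\in Q}\mathbb P_{\mu_0}\Big\{\Pi\big(\|\mu-\mu_0\|\ge Mr_\epsilon\mid y\big)>\delta\Big\}\le\frac{C}{\delta M^2}\longrightarrow0.\qquad∎
$$

## 4. Complements

The proof of the theorem is complete. This section shows that the argument also covers truncated priors and recovers two related statements of [BR]. Their theorems on plug-in variances and empirical Bayes are separate results and are not treated here.

### Truncated priors

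Suppose that $\lambda_i=0<s_i$ for some $i\notin D$. Then $i\in J$, the posterior sets $\mu_i=0$, and this coordinate contributes $\theta_i^2$ to the risk. So (8) holds with $t_i/\lambda_i$ read as $1$, and the theorem is unchanged.

### The matching lower bound

The proof in [BR] also notes that the risk bound has the right order. Keep everything except $\epsilon$ and $(\lambda_i)$ fixed, with $\sigma_i>0$. We show that the left side of (3) is at least $cr_\epsilon^2$ for small $\epsilon$, where $c>0$ does not depend on $\epsilon$ or $(\lambda_i)$.

In the lemma, $\mathbb E|G|^2\ge\mathbb E|Z|^2$, and $Z$ has the law of $(I-L)U-L\eta$. For a single coordinate $i$ this gives
$$
\mathbb EZ^2=(1-L)^2\lambda_i+L^2s_i\ge t_i/2.
$$
By (6) and (7), $T\lambda_i=\mathbb EZ^2$. The risk of that coordinate is therefore at least
$$
\frac{t_i}{2}+\Big(\frac{t_i\theta_i}{2\lambda_i}\Big)^2. \tag{9}
$$
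Consider truths with a single nonzero coefficient $\theta_i=A/a_i$. They show that the supremum over $Q$ of the left side of (8) is at least one quarter of the sum of the last two terms of (8).

This supremum is also at least a constant times $\epsilon^2$. If $D$ is empty, (9) with $\theta_1=A/a_1$ gives at least $\min\{s_1/2,\ A^2/(4a_1^2)\}$. Otherwise, let $w>0$ be the least eigenvalue of $K_D^{-1}V_DK_D^{-1}$. For $i\in D$,
$$
\mathbb EZ_i^2\ge(1-L_{ii})^2+w\epsilon^2L_{ii}^2\ge\tfrac12\min(1,w\epsilon^2).
$$

Finally, for small $\epsilon$ we have $D\cap J=\emptyset$, so the indices in $D$ contribute $O(\epsilon^2)$ to the square bracket in (2). The lower Riesz inequality now gives the claim.

### Polynomial rates

Consider the setting of [BR, §6.3]:
$$
\kappa_i\asymp i^{-p},\qquad \sigma_i\asymp i^\gamma,\qquad a_i\asymp i^\beta,\qquad \lambda_i=\tau_\epsilon^2\,i^{-1-2\alpha},
$$
with $\alpha,\beta>0$ and $\tau_\epsilon/\epsilon\to\infty$. Put $q=p+\gamma$, and assume that $m=1+2\alpha+2q>0$.

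Let $\nu=(\tau_\epsilon/\epsilon)^{2/m}$, so that $s_i/\lambda_i\asymp(i/\nu)^m$. Splitting at $i=\nu$ gives
$$
\sum_it_i\lesssim\epsilon^2\sum_{i\le\nu}i^{2q}+\epsilon^2\nu^{1+2q},
\qquad
\sup_i\frac{t_i}{a_i\lambda_i}\lesssim\nu^{-\min(\beta,m)}.
$$
The lemma does not require $\lambda_i\ge1$. It bounds the contribution of the fixed block $D$ by $O(\epsilon^2+\epsilon^4\tau_\epsilon^{-4})=O(\epsilon^2+\nu^{-2m})$, which the preceding terms absorb. The posterior therefore contracts, uniformly over $Q$, at the rate
$$
\Big(\frac{\epsilon^2}{\tau_\epsilon^2}\Big)^{\min(\beta/m,\,1)}+
\begin{cases}
\tau_\epsilon\,(\epsilon^2/\tau_\epsilon^2)^{\alpha/m}, & q>-1/2,\\[2pt]
\epsilon\sqrt{\log(\tau_\epsilon/\epsilon)}, & q=-1/2,\\[2pt]
\epsilon, & q<-1/2.
\end{cases}
$$
This is the contraction theorem of [BR, §6.3]. Its additional norm and trace conditions on the correlated block are not needed.
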